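\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{fact}[tm]{Fact}
\swapnumbers
\newtheoremstyle{sc}{3pt}{3pt}{}{}{\scshape}{.}{ }{}
\theoremstyle{sc}
\newtheorem{case}{Case}
\newtheorem*{clm}{Claim}

\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\pow}{\mathcal{P}}
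\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sats}{\models}
\newcommand{\sub}{\subseteq}
\newcommand{\dend}{\hfill$\dashv$}

\title{Precipitous ideals in $L[\mathbb{E}]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a short extender mouse satisfying $\ZFC$.

We show that in $M$, a regular uncountable cardinal $\lambda$ carries a uniform precipitous ideal if and only if it is measurable. The mouse need not be tame or self-iterable, and the ideal need not be normal or $\lambda$-complete.

The main step is that if $j:M\to N$ is elementary and its critical point $\kappa$ is not measurable in $M$, then $M|\kappa^{+n}\in N$ for all $n<\om$. This is proved by building a condensation stack inside $N$.

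We also obtain results on ideals over $\pow_\kappa(\lambda)$ and on embeddings added by small forcing.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a mouse satisfying $\ZFC$.\footnote{Our premice have only short extenders. The word \emph{mouse} is defined in \S\ref{sec:notation}.} Write $M|\alpha$ for its initial segment of height $\alpha$. An ideal $I$ on a cardinal $\lambda$ is \emph{uniform} if it contains every subset of $\lambda$ of size ${<\lambda}$. It is \emph{precipitous} if forcing with the $I$-positive sets always gives a wellfounded generic ultrapower.

This paper is about two questions:
\begin{enumerate}[label=--]
\item Can a non-measurable cardinal of $M$, such as a successor cardinal, carry a precipitous ideal in $M$?
\item If $j:M\to N$ is a generic elementary embedding, how much of $M$ must belong to $N$?
\end{enumerate}

Precipitous ideals on small cardinals can be forced from a measurable cardinal \cite{jmmp}. The first question is the version, for canonical inner models, of the old problem of whether large cardinals imply outright that such ideals exist; see \cite{foreman} and \cite{sargsyan}.

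Several cases are known. Woodin \cite{woodin} showed that strong condensation rules out precipitous ideals on $\om_1$. Schimmerling and Veli\v{c}kovi\'c \cite{sv} showed that there are none on $\om_1$ in $L[\es]$. For larger cardinals, Claverie and Schindler \cite{cs} used core model theory to give a negative answer in models of $V=K$; see also \cite{claverie}. Sargsyan \cite{sargsyan} excluded, in various minimal mice, certain embeddings with critical point $\om_1$ which resemble those given by the stationary tower. Core model arguments require the model to compute iteration strategies. Tame mice compute large parts of their own strategies \cite{sile}, but this is not available for mice in general. As far as we know, the first question has remained open in that generality.

Our main theorem settles it for all regular cardinals in all short extender mice.

\begin{tm}\label{tm:main}
Let $M\sats\ZFC$ be a mouse and let $\lambda$ be a regular uncountable cardinal of $M$. Then
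\[ M\sats\text{``$\lambda$ carries a uniform precipitous ideal iff $\lambda$ is measurable''.} \]
\end{tm}

In particular, an uncountable cardinal $\kappa$ of $M$ carries a non-principal $\kappa$-complete precipitous ideal in $M$ exactly when it is measurable there. The theorem allows $M$ to have extenders of superstrong type. It will follow from an answer to the second question:

\begin{tm}\label{tm:recover}
Let $M\sats\ZFC$ be a mouse. Let $j:M\to N$ be elementary with $N$ transitive, where $j$ and $N$ lie in $V$ or in a generic extension of $V$. Suppose that $\kappa=\crit(j)$ is not measurable in $M$. Then
\[ M|(\kappa^{+n})^M\in N\text{ for every }n<\om. \]
\end{tm}

\begin{rem}
We assume neither iterability nor closure of $N$. The hypothesis on $\kappa$ is needed: if $j$ is the ultrapower map by a normal measure of $M$, the conclusion fails for $n=2$.
\end{rem}

The method comes from Schlutzenberg's proof \cite{def} that the extender sequence of $M$ is definable from $M|\om_1^M$. In that proof $M|\rho^{+M}$ is recovered from $M|\rho$ as a \emph{condensation stack}: the union of the sound premice which pass a certain first order test. The mouse does not have to iterate anything. Iterability is used only from outside, to show that premice which pass the test are lined up.

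Such a test still makes sense in a model which is merely elementarily equivalent to a mouse, and a generic ultrapower $N$ is such a model. We form a stack in $N$, but we design it to recover segments of $M$. Our test asks for an embedding into a level of $N$ which fixes the ordinals below $\kappa$ and exists after a collapse.

In \S\ref{sec:certified} we show that premice which pass this test are lined up, using the bicephali of \cite{pi}. The closest earlier argument is in \cite{diamonds}, where bicephali line up premice whose embeddings agree on their whole common part. Our embeddings are unrelated above $\kappa$. The main technical point is that this does no harm when $\kappa$ is not measurable. In \S\ref{sec:stack} we form the stack and prove Theorem \ref{tm:recover}. In \S\ref{sec:ideals} we deduce Theorem \ref{tm:main} by counting cardinals, and also obtain:

\begin{cor}\label{cor:more}
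Let $M\sats\ZFC$ be a mouse. The following hold in $M$, for each regular uncountable $\kappa$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that in a generic extension which preserves $\kappa^{+m}$ for some $m\in[2,\om)$, there is an elementary embedding of $V$ into a transitive class, with critical point $\kappa$. Then $\kappa$ is measurable. This applies to every forcing of size ${<\kappa^{+\om}}$.
\item Suppose that $\lambda\geq\kappa$ is a cardinal and $\pow_\kappa(\lambda)$ carries a fine $\kappa$-complete precipitous ideal. Then either $\lambda$ is measurable or $\kappa\leq\cof(\lambda)<\lambda$.
\end{enumerate}
\end{cor}

Neeman \cite{neeman} constructed, from large cardinals, mice with a Woodin limit of Woodin cardinals. So such a cardinal is consistent with the statement that the measurables are the only regular uncountable cardinals carrying uniform precipitous ideals. The same holds for any large cardinal hypothesis which is true in some mouse.

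\subsection{Conventions and notation}\label{sec:notation}

We work in $\ZFC$. Premice are as in \cite{def} and \cite{pi}: they have Mitchell-Steel indexing \cite{fsit}, with extenders of superstrong type allowed. They are transitive and may be proper classes. In ``$M\sats\ZFC$'' the schemata are taken in the premouse language.

A \emph{mouse} is a premouse $M$ such that every countable premouse which embeds elementarily into a proper segment of $M$ is $(0,\om_1+1)$-iterable. Every $(0,\om_1+1)$-iterable premouse is a mouse.

We write $M||\alpha$ for $M|\alpha$ with its active extender removed, and $\es_+^M$ for the extender sequence including the active extender. We write $\ins$ and $\pins$ for initial segment and proper initial segment. Premice $P,Q$ are \emph{lined up} if $P\ins Q$ or $Q\ins P$. \emph{Sound} means $\om$-sound. If $\rho$ is the largest cardinal of $Q$ then $\rho^{+Q}=\OR^Q$. For an extender $E$, its critical point, index and natural length are $\crit(E)$, $\lh(E)$ and $\nu(E)$. An \emph{elementary} map between premice is fully elementary between the unsquashed structures. \emph{Measurable} has its usual meaning, in terms of ultrafilters.

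A premouse $M\sats\ZFC$ satisfies GCH. If $\gamma$ is a regular uncountable cardinal of $M$, then $M|\gamma$ is passive, has universe $H_\gamma^M$, and satisfies $\ZFC^-$.

\section{Certified premice}\label{sec:certified}

In this section we define the test, and show that over an iterable premouse it selects a stack.

\begin{dfn}\label{dfn:cert}
Let $R$ be a passive premouse satisfying $\ZFC^-$. Let $Q$ be a sound premouse, let $\rho=\rho_\om^Q$, and suppose $\om<\eta\leq\rho<\OR^Q$. We say that $Q$ is \emph{$(R,\eta)$-certified} if there are $S\pins R$ and an elementary $\sigma:Q\to S$ such that:
\begin{enumerate}[label=--]
\item $\sigma\rest\eta=\id$,
\item $\sigma(\eta)$ and $\sigma(\rho)$ are regular cardinals of $R$, and
\item $R$ has no measurable cardinal in the interval $[\sigma(\eta),\sigma(\rho))$.
\end{enumerate}
We call $\sigma$ a \emph{certificate}; it need not belong to $R$. The \emph{base} of $Q$ is $Q|\rho$.\dend
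\end{dfn}

In this situation $\rho_\om^S=\sigma(\rho)$, the cardinals $\eta$ and $\rho$ are regular in $Q$, and $\sigma$ is the identity on $Q|\eta$. If $J\ins Q$ and $\rho_\om^J=\rho<\OR^J$, then $\sigma\rest J$ is a certificate for $J$.

We next recall what we need from \cite[\S3]{pi}.

\begin{dfn}\label{dfn:biceph}
A \emph{sound bicephalus} is a triple $B=(\rho,Q^0,Q^1)$ such that $Q^0,Q^1$ are sound premice, $\rho_\om^{Q^e}=\rho<\OR^{Q^e}$ for $e=0,1$, and
\[ Q^0||\rho^{+Q^0}=Q^1||\rho^{+Q^1}. \]
Let $m_e\geq-1$ be least such that $\rho^{Q^e}_{m_e+1}=\rho$. The value $-1$ occurs only for type 3 premice, and for ultrapowers and embeddings it is read as $0$.

In an \emph{iteration tree} $\Tt$ on $B$, each node $\alpha$ carries either a bicephalus $(\rho_\alpha,M^0_\alpha,M^1_\alpha)$ or a single premouse $M^e_\alpha$. We write $\alpha\in\Bb$ in the first case; then $\rho_\alpha$ is a cardinal of both sides and $M^0_\alpha|\rho_\alpha=M^1_\alpha|\rho_\alpha$. Node $0$ carries $B$.

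The extender $E_\alpha$ is taken from $\es_+(M^{e_\alpha}_\alpha)$, with $e_\alpha=0$ if both sides are possible. Indices are non-decreasing. Let $\kappa=\crit(E_\alpha)$. Then $\beta=\pred^\Tt(\alpha+1)$ is least such that $\kappa<\nu(E_\beta)$. There are two kinds of step.
\begin{enumerate}[label=--]
\item A \emph{double step} occurs if $\beta\in\Bb$, $\kappa<\rho_\beta$ and $E_\alpha$ measures all subsets of $\kappa$ in $M^{e_\beta}_\beta$. Then $\alpha+1\in\Bb$ and $M^e_{\alpha+1}=\Ult_{m_e}(M^e_\beta,E_\alpha)$ for $e=0,1$. The two ultrapower maps agree on $M^0_\beta|\rho_\beta$, and $\rho_{\alpha+1}$ is the supremum of the pointwise image of $\rho_\beta$.
\item Otherwise there is a \emph{single step}. Then $\alpha+1\notin\Bb$, and $E_\alpha$ is applied to a segment $M^*_{\alpha+1}\ins M^{e_\beta}_\beta$, with the segment and degree chosen as for maximal trees on premice.
\end{enumerate}
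At limits one takes direct limits, and a limit node is in $\Bb$ iff all its predecessors are. We write $i^e_{\beta\alpha}$ for the iteration maps on side $e$. Iterability is defined as usual.\dend
\end{dfn}

\begin{fact}[Schlutzenberg {\cite[Theorem 4.3]{pi}}]\label{fact:biceph}
If $(\rho,Q^0,Q^1)$ is an $(\om_1+1)$-iterable sound bicephalus, then $Q^0=Q^1$.
\end{fact}

\begin{rem}\label{rem:copy}
We use the copying construction for $k$-lifting, cardinal preserving embeddings \cite[\S2]{pi}, allowing the target to be a proper segment of the model being iterated. Its basic step is the following form of the Shift Lemma.

Suppose $E$ is applied to $M^*$ at degree $k$, and $\sigma:M^*\to S^*$ is $k$-lifting and cardinal preserving. Suppose $E'$ is the copy of $E$ under a map $\tau$ which agrees with $\sigma$ on $\pow(\crit(E))\cap M^*$. Suppose $E'$ is applied to a premouse $P$ with $S^*\ins P$, at degree ${\geq k}$ if $P=S^*$. Let $S'$ be the image of $S^*$ under this ultrapower, meaning the whole ultrapower if $P=S^*$. Then
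\[ \sigma'([a,f])=[\tau(a),\sigma(f)] \]
defines a $k$-lifting, cardinal preserving map $\sigma':\Ult_k(M^*,E)\to S'$. Here, if $f$ is definable over $M^*$, then $\sigma(f)$ is the function with the corresponding definition over $S^*$. The map $\sigma'$ commutes with the ultrapower maps, agrees with $\tau$ below $\lh(E)$, and sends $\lh(E)$ to $\lh(E')$.

For type 3 premice we follow \cite[\S1.1]{pi}, and identify a map $\sigma$ between the squashes with its canonical extension $\psi_\sigma$. Let $\nu,\nu^*$ be the natural lengths of the active extenders of its domain and target. Our maps always satisfy $\psi_\sigma(\nu)\leq\nu^*$.\footnote{Equality holds for elementary maps, and the inequality is propagated by commutativity. When both ultrapowers have degree $0$ and $\psi_\sigma(\nu)=\nu^*$, one also uses that the cofinality of $\nu$ is $\crit(E)$ iff that of $\nu^*$ is $\crit(E')$.} If the inequality is strict, we copy the active extender to the initial segment of the target's active extender of natural length $\psi_\sigma(\nu)$. This is on the sequence by the initial segment condition. So copying always preserves natural lengths.
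\end{rem}

The next lemma is the only place where we construct an iteration strategy.

\begin{lem}\label{lem:iterable}
Let $R$ be a passive $(0,\om_1+1)$-iterable premouse satisfying $\ZFC^-$. Let $B=(\rho,Q^0,Q^1)$ be a sound bicephalus such that $Q^0$ and $Q^1$ are both $(R,\eta)$-certified. Then $B$ is $(\om_1+1)$-iterable.
\end{lem}
\begin{proof}
Fix certificates $\sigma^e:Q^e\to S^e\pins R$ and a $(0,\om_1+1)$-strategy $\Sigma$ for $R$. We lift a tree $\Tt$ on $B$ to a $0$-maximal tree $\Uu$ on $R$ with the same tree order, and use $\Sigma$ to choose the branches.

For each node $\alpha$ and each side $e$ present at $\alpha$, we define a segment $S^e_\alpha\ins M^\Uu_\alpha$ and a map
\[ \sigma^e_\alpha:M^e_\alpha\to S^e_\alpha \]
which is cardinal preserving and $k$-lifting, where $k$ is the degree of that side at $\alpha$. We begin with $S^e_0=S^e$ and $\sigma^e_0=\sigma^e$. Write $\sigma_\alpha=\sigma^{e_\alpha}_\alpha$. We let $E^\Uu_\alpha$ be the copy of $E_\alpha$ under $\sigma_\alpha$. Thus each extender is copied by the map belonging to the side it came from.

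For $\alpha\in\Bb$, let $\eta_\alpha=\sup i^e_{0\alpha}``\eta$. This does not depend on $e$, and $\eta_\alpha\leq\rho_\alpha$. Besides the usual commutativity of copy maps with iteration maps, we maintain:
\begin{enumerate}[label=(\alph*)]
\item\label{it:agree} If $\beta<\alpha$, then each $\sigma^e_\alpha$ agrees with $\sigma_\beta$ on $M^{e_\beta}_\beta||\lh(E_\beta)$ and sends $\lh(E_\beta)$ to $\lh(E^\Uu_\beta)$.
\item\label{it:nodrop} If $\alpha\in\Bb$, then $[0,\alpha]_\Uu$ does not drop, $S^e_\alpha=i^\Uu_{0\alpha}(S^e)$, and $\sigma^e_\alpha\circ i^e_{0\alpha}=i^\Uu_{0\alpha}\circ\sigma^e$.
\item\label{it:eta} If $\alpha\in\Bb$ and $\eta<\rho$, then $\eta_\alpha=i^e_{0\alpha}(\eta)$, which is regular in $M^e_\alpha$.
\item\label{it:sides} If $\alpha\in\Bb$, then $\sigma^0_\alpha$ and $\sigma^1_\alpha$ agree on $M^0_\alpha|\eta_\alpha=M^1_\alpha|\eta_\alpha$.
\end{enumerate}
These hold at $0$, since both certificates are the identity on $Q^0|\eta$. For $\alpha\in\Bb$, the ordinal $\eta_\alpha$ is a cardinal of both sides: this follows from \ref{it:eta} if $\eta<\rho$, and otherwise $\eta_\alpha=\rho_\alpha$. Also, since $R\sats\ZFC^-$, \L o\'s's theorem shows that $i^\Uu_{0\alpha}$ is fully elementary.

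Suppose the construction has reached $\alpha$ and $E_\alpha$ is given. Let $\kappa=\crit(E_\alpha)$, $\beta=\pred^\Tt(\alpha+1)$ and
\[ \kappa^*=\crit(E^\Uu_\alpha)=\sigma_\alpha(\kappa)=\sigma_\beta(\kappa). \]
Condition \ref{it:agree} holds for both sides at $\alpha$. So whichever side $E_\alpha$ comes from, the indices of $\Uu$ remain non-decreasing, and $\beta$ is least such that $\kappa^*<\nu(E^\Uu_\beta)$. Hence $\pred^\Uu(\alpha+1)=\beta$.

\begin{case}
The step is single.

Let $S^*=\sigma_\beta(M^*_{\alpha+1})$ if $M^*_{\alpha+1}\pins M^{e_\beta}_\beta$, and $S^*=S^{e_\beta}_\beta$ otherwise. This is an ordinary step of the copying construction, involving only $\sigma_\beta$ and $\sigma_\alpha$. We have $S^*\ins M^{*\Uu}_{\alpha+1}$, with equality if $\Tt$ drops in model here. By \ref{it:agree}, $\sigma_\alpha$ and $\sigma_\beta$ agree on $\pow(\kappa)\cap M^*_{\alpha+1}$. So Remark \ref{rem:copy} gives the new segment and map, and \ref{it:agree} is maintained. The other conditions are vacuous at $\alpha+1$.
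\end{case}

\begin{case}
The step is double.

Let $e=e_\beta$, and put
\[ \eta^*=i^\Uu_{0\beta}(\sigma^e(\eta)),\qquad\rho^*=i^\Uu_{0\beta}(\sigma^e(\rho)). \]
Then $\rho^*$ is a cardinal of $M^\Uu_\beta$, and $M^\Uu_\beta|\rho^*\pins S^e_\beta$. Since $\kappa<\rho_\beta=\sup i^e_{0\beta}``\rho$, condition \ref{it:nodrop} gives $\kappa^*<\rho^*$.

The extender $E_\alpha$ is total over $M^e_\beta$ and $\sigma_\beta$ preserves cardinals, so $E^\Uu_\alpha$ is total over $S^e_\beta$. Every subset of $\kappa^*$ in $M^\Uu_\beta$ lies in $M^\Uu_\beta|\rho^*$. Therefore $E^\Uu_\alpha$ is total over $M^\Uu_\beta$, and $\Uu$ does not drop at $\alpha+1$.

\begin{clm}
$\kappa<\eta_\beta$.
\end{clm}
\begin{proof}
Suppose $\eta_\beta\leq\kappa$. As $\kappa<\rho_\beta$, we have $\eta<\rho$. By \ref{it:nodrop} and \ref{it:eta}, $\sigma_\beta(\eta_\beta)=\eta^*$. So $\eta^*\leq\kappa^*<\rho^*$.

By the Closeness Lemma \cite[Lemma 6.1.5]{fsit} applied to $\Uu$, the normal measure derived from $E^\Uu_\alpha$ is definable from parameters over $M^\Uu_\beta$. This model satisfies $\ZFC^-$, and the power set of $\kappa^*$ exists in it. So it contains the measure, and $\kappa^*$ is measurable in it. But $R$ has no measurable cardinal in $[\sigma^e(\eta),\sigma^e(\rho))$, and $i^\Uu_{0\beta}$ is elementary. This is a contradiction.
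\end{proof}

By the claim, and since $\eta_\beta$ is a cardinal of both sides,
\[ \pow(\kappa)\cap M^0_\beta=\pow(\kappa)\cap M^1_\beta\sub M^0_\beta|\eta_\beta. \]
On this set $\sigma_\alpha$ agrees with $\sigma^e_\beta$, by \ref{it:agree}. By \ref{it:sides} it therefore agrees with both $\sigma^0_\beta$ and $\sigma^1_\beta$. So Remark \ref{rem:copy} applies to each side $d=0,1$, with $P=M^\Uu_\beta$. We obtain
\[ S^d_{\alpha+1}=i^\Uu_{\beta,\alpha+1}(S^d_\beta),\qquad
\sigma^d_{\alpha+1}([a,f])=[\sigma_\alpha(a),\sigma^d_\beta(f)]. \]
This gives \ref{it:agree} and \ref{it:nodrop}.

For \ref{it:eta}, suppose $\eta<\rho$. Any function $[\kappa]^{n}\to\eta_\beta$ used in forming $\Ult_{m_d}(M^d_\beta,E_\alpha)$ belongs to $M^d_\beta$, because $\eta_\beta<\rho_\beta$ and $\rho_\beta$ is at most the projectum at which the ultrapower is taken. Such a function is bounded, since $\kappa<\eta_\beta$ and $\eta_\beta$ is regular there. So the ultrapower map is continuous at $\eta_\beta$. Being $\Sigma_1$-elementary, it also preserves regularity.

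For \ref{it:sides}, let $x\in M^0_{\alpha+1}|\eta_{\alpha+1}$. Since $\eta_{\alpha+1}$ is the supremum of the pointwise image of $\eta_\beta$, we can write $x=[a,f]$ with $f\in M^0_\beta|\eta_\beta$. The same pair represents $x$ on side $1$. By \ref{it:sides} at $\beta$ we have $\sigma^0_\beta(f)=\sigma^1_\beta(f)$, and so $\sigma^0_{\alpha+1}(x)=\sigma^1_{\alpha+1}(x)$.
\end{case}

Finally let $\xi\leq\om_1$ be a limit, and give $\Tt\rest\xi$ the branch $\Sigma(\Uu\rest\xi)$. Each drop in model of $\Tt$ is also one of $\Uu$, so this branch drops only finitely often. Define $S^e_\xi$ and $\sigma^e_\xi$ by taking direct limits. Conditions \ref{it:agree}--\ref{it:eta} pass to the limit. For \ref{it:sides}, suppose $\xi\in\Bb$ and $x\in M^0_\xi|\eta_\xi$. Then there are $\alpha<^\Tt\xi$ and $\bar x\in M^0_\alpha|\eta_\alpha$ with $x=i^0_{\alpha\xi}(\bar x)=i^1_{\alpha\xi}(\bar x)$. So $\sigma^e_\xi(x)=i^\Uu_{\alpha\xi}(\sigma^e_\alpha(\bar x))$ does not depend on $e$.

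Every model of $\Tt$ embeds into a segment of a model of $\Uu$, and is therefore wellfounded.
\end{proof}

\begin{lem}\label{lem:lined}
Let $R$ be a passive $(0,\om_1+1)$-iterable premouse satisfying $\ZFC^-$. Then any two $(R,\eta)$-certified premice with the same base are lined up.
\end{lem}
\begin{proof}
Suppose $Q^0,Q^1$ form a counterexample, with common projectum $\rho$. There is then $\xi>\rho$ such that
\[ Q^0||\xi=Q^1||\xi\quad\text{and}\quad Q^0|\xi\neq Q^1|\xi. \]
Let $J^e$ be the least segment of $Q^e$ with $\OR^{J^e}\geq\xi$ and $\rho_\om^{J^e}=\rho$. Then $J^0\neq J^1$, and both are $(R,\eta)$-certified. By minimality, $J^e$ has the same subsets of $\rho$ as $Q^e||\xi$. Hence $J^0||\rho^{+J^0}=J^1||\rho^{+J^1}$, and $(\rho,J^0,J^1)$ is a sound bicephalus. It is iterable by Lemma \ref{lem:iterable}, which contradicts Fact \ref{fact:biceph}.
\end{proof}

\section{Generic condensation stack}\label{sec:stack}

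We now prove Theorem \ref{tm:recover}. Since $N$ may not be iterable, we first turn Lemma \ref{lem:lined} into a first order property.

\begin{dfn}
Let $\CS$ be the sentence of the premouse language which holds in a premouse $N\sats\ZFC$ iff, for every successor cardinal $\gamma$ of $N$, the poset $\Col(\om,\gamma)$ forces over $N$:
\begin{quote}
for every $\eta$, any two $(N|\gamma,\eta)$-certified premice with the same base are lined up.\dend
\end{quote}
\end{dfn}

\begin{lem}\label{lem:CS}
Every mouse $M\sats\ZFC$ satisfies $\CS$.
\end{lem}
\begin{proof}
Suppose $\CS$ fails at $\gamma$. In an extension by $\Col(\om,\gamma)$, certified premice and their certificates are hereditarily countable. So $P=M|\gamma^{++M}$ also satisfies that some condition forces a counterexample.

Let $\pi:\bar P\to P$ be elementary, with $\bar P$ countable and $\pi(\bar\gamma)=\gamma$. Let $R=\bar P|\bar\gamma$. Then $R$ embeds elementarily into $M|\gamma$, so it is $(0,\om_1+1)$-iterable. Choose $h\in V$ which is $\Col(\om,\bar\gamma)$-generic over $\bar P$ and contains a condition forcing a counterexample. In $\bar P[h]$ there are two $(R,\eta)$-certified premice with the same base which are not lined up. Their certificates are certificates in $V$, contradicting Lemma \ref{lem:lined}.
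\end{proof}

The next lemma says that the stack belongs to $N$, and that it also captures premice which are certified outside $N$.

\begin{lem}\label{lem:stack}
Let $N$ be a premouse satisfying $\ZFC+\CS$. Let $\gamma$ be a successor cardinal of $N$ and $R=N|\gamma$. Let $K\in N$ be a passive premouse of height $\rho$, where $\eta\leq\rho<\gamma$. Then there is a premouse $\Ss\in N$ such that $Q\ins\Ss$ for every $(R,\eta)$-certified $Q\in V$ with base $K$.
\end{lem}
\begin{proof}
Let $h$ be $\Col(\om,\gamma)$-generic over $V$, and hence over $N$. In $N[h]$, let $\Ss$ be the union of $K$ and all $(R,\eta)$-certified premice with base $K$. By $\CS$ these are lined up, so $\Ss$ is a premouse. It is coded by a set of ordinals which is definable in $N[h]$ from $R,K,\eta$. By the homogeneity of the collapse, $\Ss\in N$.

Fix $\xi\leq\gamma$, and let $\mathcal C$ be the set of $(R,\eta)$-certified premice with base $K$ and height $\xi$. Choose a real $z\in N[h]$ which codes $R$, $K$, their satisfaction relations, and the ordinals $\eta,\xi$.

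\begin{clm}
The statements ``$\mathcal C\neq\emptyset$'' and ``$\mathcal C$ has at least two elements'' are $\Sigma^1_1(z)$.
\end{clm}
\begin{proof}
Every element of a premouse is definable in it from ordinals. So a certificate $\sigma:Q\to S$ with $\OR^Q=\xi$ is determined, along with $Q$, by $S$ and $s=\sigma\rest\xi$. A pair $(S,s)$, with $S\pins R$ and $s:\xi\to\OR^S$ order preserving, arises from a member of $\mathcal C$ iff:
\begin{enumerate}[label=--]
\item the range of $s$ is the set of ordinals of an elementary substructure of $S$,
\item $s(\rho)=\rho_\om^S$, and $s$ satisfies the three clauses of Definition \ref{dfn:cert}, and
\item $K\sats\varphi(\vec\alpha)$ iff $S|s(\rho)\sats\varphi(s(\vec\alpha))$, for all formulas $\varphi$ and all $\vec\alpha\in\rho^{<\om}$.
\end{enumerate}
These conditions are arithmetical in $z$ and a code for $(S,s)$. Two such pairs $(S_0,s_0)$ and $(S_1,s_1)$ give different premice iff there are $\varphi$ and $\vec\alpha\in\xi^{<\om}$ with $S_0\sats\varphi(s_0(\vec\alpha))$ and $S_1\sats\neg\varphi(s_1(\vec\alpha))$. This too is arithmetical.
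\end{proof}

Now let $Q\in V$ be $(R,\eta)$-certified with base $K$, and take $\xi=\OR^Q$. By Mostowski absoluteness between $N[h]$ and $V[h]$, there is some $Q'\in\mathcal C^{N[h]}$. In $N[h]$ the set $\mathcal C$ has only one element, by $\CS$. By absoluteness again, the same is true in $V[h]$. So $Q=Q'\ins\Ss$.
\end{proof}

\begin{tm}\label{tm:recover2}
Let $P$ and $N$ be premice satisfying $\ZFC+\CS$. Let $k:P\to N$ be elementary with critical point $\eta$, and suppose that $\eta$ is not measurable in $P$. Then $P|(\eta^{+n})^P\in N$ for every $n<\om$.
\end{tm}
\begin{proof}
We use induction on $n$. The critical point $\eta$ is regular and uncountable in $P$, and $k$ is the identity on $P|\eta$. So $P|\eta=N||\eta\in N$.

Let $\rho=(\eta^{+n})^P$ and suppose $K=P|\rho\in N$. Let $\gamma=k(\rho^{+P})$ and $R=N|\gamma$. Then $k(\eta)$ and $k(\rho)$ are regular in $R$. There is no measurable cardinal of $R$ in $[k(\eta),k(\rho))$, because $k(\eta)$ is not measurable in $N$ and the other cardinals of that interval are successors.

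It follows that if $Q\pins P$ and $\rho_\om^Q=\rho<\OR^Q$, then
\[ k\rest Q:Q\to k(Q)\pins R \]
is a certificate, and $Q$ has base $K$. Let $\Ss\in N$ be given by Lemma \ref{lem:stack}. Every such $Q$ is a segment of $\Ss$, and their heights are cofinal in $\rho^{+P}$. Hence $P|\rho^{+P}=\Ss||\rho^{+P}\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:recover}]
By Lemma \ref{lem:CS}, $M\sats\CS$. So $N\sats\CS$ by elementarity. Apply Theorem \ref{tm:recover2} in the universe containing $j$.
\end{proof}

\section{Precipitous ideals}\label{sec:ideals}

We will derive Theorem \ref{tm:main} and Corollary \ref{cor:more} from a statement about arbitrary external ultrafilters. Its proof begins with the familiar factorization of $j$ at $\sup j``\lambda$, which turns a discontinuity into a critical point.

\begin{tm}\label{tm:ultrafilter}
Let $M$ be a premouse satisfying $\ZFC+\CS$, and let $\lambda$ be a regular uncountable cardinal of $M$. Let $W$ be an ultrafilter on $\pow(\lambda)\cap M$ such that $N=\Ult(M,W)$ is wellfounded, and let $j:M\to N$ be the ultrapower map. Suppose that:
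\begin{enumerate}[label=--]
\item $\sup j``\lambda<j(\lambda)$, and
\item $(\lambda^{+m})^M$ is a cardinal in $V$, for some $m\in[2,\om)$.
\end{enumerate}
Then $\lambda$ is measurable in $M$.
\end{tm}
\begin{proof}
Write $\lambda_l=(\lambda^{+l})^M$ and $\eta=\sup j``\lambda$. Let
\[ X=\{j(f)(a)\mid f\in M,\ f:[\lambda]^{<\om}\to M,\ a\in[\eta]^{<\om}\}. \]
Since $M$ has a definable wellorder and satisfies Replacement, $X$ is an elementary substructure of $N$. It includes $\eta$ and the range of $j$.

We have $X\cap j(\lambda)=\eta$. For suppose $j(f)(a)<j(\lambda)$, and choose $\alpha<\lambda$ with $a\sub j(\alpha)$. As $\lambda$ is regular in $M$, there is $\beta<\lambda$ such that $\lambda\cap f``[\alpha]^{<\om}\sub\beta$. Then $j(f)(a)<j(\beta)<\eta$.

Let $P$ be the transitive collapse of $X$, let $k:P\to N$ be the uncollapse, and let $i=k^{-1}\circ j$. Then $P$ and $N$ satisfy $\ZFC+\CS$, and
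\[ i(\lambda)=\eta=\crit(k),\qquad k(\eta)=j(\lambda). \]

Suppose $\lambda$ is not measurable in $M$. Then $\eta$ is not measurable in $P$. Let $\theta=i(\lambda_m)=(\eta^{+m})^P$. By Theorem \ref{tm:recover2}, $P|\theta\in N$. So every cardinal of $N$ below $\theta$ is a cardinal of $P$. In particular,
\begin{equation}\label{eqn:count}
N\text{ has at most }m-1\text{ cardinals in the interval }(\eta,\theta).
\end{equation}

On the other hand, let $l<m$. By GCH in $M$, and since $m\geq2$, there are at most $\lambda_{m-1}$ functions from $\lambda$ to $\lambda_l$ in $M$. So in $V$ there is a surjection from $\lambda_{m-1}$ onto $j(\lambda_l)$. Since $\lambda_m$ is a cardinal in $V$, we get $j(\lambda_l)<\lambda_m\leq\theta$. Thus
\[ \eta<j(\lambda_0)<j(\lambda_1)<\dots<j(\lambda_{m-1})<\theta. \]
This exhibits $m$ cardinals of $N$ in $(\eta,\theta)$, contradicting (\ref{eqn:count}).
\end{proof}

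Theorem \ref{tm:ultrafilter} assumes no iterability, only the sentence $\CS$. We can therefore apply it inside a generic extension $M[G]$, with $M$ regarded as a class of $M[G]$.

\begin{proof}[Proof of Theorem \ref{tm:main}]
If $\lambda$ is measurable in $M$, the ideal dual to a normal measure is uniform and precipitous.

Conversely, let $I$ be a uniform precipitous ideal on $\lambda$ in $M$. Let $G$ be generic over $M$ for the $I$-positive sets, and let $j:M\to\Ult(M,G)$ be the ultrapower map. By uniformity,
\[ \sup j``\lambda\leq[\id]_G<j(\lambda). \]
The forcing has size at most $(2^\lambda)^M=\lambda^{+M}$, so $\lambda^{++M}$ is a cardinal of $M[G]$. By Lemma \ref{lem:CS}, $M\sats\CS$. So Theorem \ref{tm:ultrafilter} applies in $M[G]$ with $m=2$, and $\lambda$ is measurable in $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:more}]
Part (i): Let $j$ be such an embedding in $M[G]$, and let
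\[ W=\{A\in\pow(\kappa)\cap M\mid\kappa\in j(A)\}. \]
Then $W$ is uniform. Its ultrapower embeds into the target of $j$, and so is wellfounded. Apply Theorem \ref{tm:ultrafilter} in $M[G]$.

Part (ii): Let $j:M\to N$ be a generic ultrapower by the ideal, and let $s=[\id]$. Then $j``\lambda\sub s\sub j(\lambda)$, and $s$ has size ${<j(\kappa)}$ in $N$.

Suppose $\lambda$ is regular in $M$. Then $\pow_\kappa(\lambda)$ has size $\lambda$ in $M$, so $j$ is the ultrapower map of an ultrafilter on $\pow(\lambda)\cap M$, and $\lambda^{++M}$ is preserved. The set $s$ is bounded in $j(\lambda)$, so $j$ is discontinuous at $\lambda$. By Theorem \ref{tm:ultrafilter}, $\lambda$ is measurable in $M$.

It remains to rule out $\mu=\cof^M(\lambda)<\kappa$. In that case $\pow_\kappa(\lambda)$ has size $\delta=\lambda^{+M}$ in $M$, and $\delta^{++M}$ is preserved. Fix a bijection $b:({}^\mu\lambda)^M\to\delta$ in $M$. Since $\crit(j)>\mu$, we have $j(x)=j\circ x\in({}^\mu s)^N$ for each $x\in({}^\mu\lambda)^M$. Hence
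\[ j``\delta\sub j(b)``({}^\mu s)^N. \]
By GCH in $N$, the set on the right has size at most $j(\kappa)<j(\delta)$ there. So $j$ is discontinuous at $\delta$. Theorem \ref{tm:ultrafilter} now makes the successor cardinal $\delta$ measurable in $M$, which is impossible.
\end{proof}

\begin{rem}
Some restriction on the forcing is needed in Corollary \ref{cor:more}(i). If $\delta$ is Woodin, then every regular uncountable $\kappa<\delta$ is the critical point of an embedding given by the stationary tower \cite{larson}.

The argument does not treat uniform ideals on singular cardinals. There the induction in Theorem \ref{tm:recover2} would have to pass a limit cardinal $\rho$, and we do not know that $P|\rho\in N$ at such a stage. Nor does it classify the precipitous ideals on a cardinal which is measurable.
\end{rem}

\end{document}
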